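\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\br}{\mathbb R}
\newcommand{\uH}{\mathbb H}
\newcommand{\lm}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Triple products and the Leibniz rule]
{Triple products of Maass forms and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bernstein--Reznikov mean-value bound for
triple products of Maass forms. We apply three lowering operators and
$n$ raising operators to a product of two forms, and estimate the
result term by term using the Leibniz rule and the Sobolev inequality.
The exact exponential rate comes from Euler's product for
$\cosh \pi t$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Maass forms}
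Let $\uH$ be the hyperbolic plane of curvature $-1$ and
$G=PGL_2(\br)$ its group of isometries. Take a discrete co-compact
subgroup $\G\subset G$ and put $Y=\G\backslash\uH$. Every compact
hyperbolic surface has this form, and we also allow $\G$ to have
torsion. We write $dv$ for the area element and $\Delta\geq 0$ for the
Laplacian of $Y$. By a {\bf Maass form} we mean an eigenfunction of
$\Delta$ of norm one in $L^2(Y,dv)$. Choose an orthonormal basis
$\{\phi_i\}$ of Maass forms, with eigenvalues $\mu_i=(1-\lm_i^2)/4$.

\subsection{Triple products}
Two Maass forms $\phi,\phi'$, with eigenvalues $\mu,\mu'\geq0$, are
fixed throughout. Their triple products with the basis, and the
normalized squares of these, are
$$
c_i=\int_Y\phi\,\phi'\,\phi_i\,dv\ ,\qquad
b_i=|c_i|^2\exp\left(\frac{\pi}{2}|\lm_i|\right).
$$

\subsection{Motivation}
The question of how fast the $c_i$ decay goes back to Selberg
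\cite{Se}. For arithmetic $Y$ it is a question about central values of
triple $L$-functions, by Watson's formula \cite{Wa}.

The exponent $\pi/2$ was obtained by Good \cite{Go} for holomorphic
forms, and by Sarnak \cite{Sa} and Petridis \cite{Pe} for Maass forms.
Using analytic continuation of representations, Bernstein and Reznikov
\cite{BR1} proved that $\sum_{|\lm_i|\leq T}b_i=O(\log^3T)$. Kr\"otz
and Stanton \cite{KS} carried that method over to other groups. In
\cite{BR2} Bernstein and Reznikov found a different method, which gives
the sharp estimate on dyadic intervals, known as the
{\bf convexity bound}.

Later work treats shorter intervals \cite{BR3}, the dependence on the
level \cite{Re}, and individual bounds uniform in $\phi$ \cite{JPZ}.
For holomorphic forms, the convexity bound and the stronger Weyl bound
are derived in \cite{ABK} from a crossing equation and asymptotics of
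hypergeometric functions.

\subsection{Results}
We give a new proof of the main theorem of \cite{BR2}.

\begin{thm}[Bernstein--Reznikov]\label{THM}
For all $T>0$ one has
$$\sum_{T\leq|\lm_i|\leq 2T}b_i\leq A\ ,$$
where the constant $A$ is effectively computable and independent
of $T$.
\end{thm}

The proof covers all $\mu,\mu'\geq0$ at once, so the complementary
series needs no separate treatment. The constant is described in
\ref{constant}, and lattices with cusps are discussed in \ref{cusps}.

\subsection{The method}
The proof in \cite{BR2} uses the uniqueness of invariant trilinear
functionals, the evaluation of a model functional in $\G$-functions,
and a test functional on a cone of Hermitian forms. We replace all of
this by one estimate for the raising and lowering operators $R$
and $L$:
$$
\|R^nL^3(\phi\phi')\|\leq C\,\frac{n!}{\sqrt n}\ .
$$
For $n$ close to $T^2$, Parseval's identity turns it into the theorem.

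The idea behind the estimate is as follows. The function $R^a\phi/a!$
has norm $O(a^{-1/2})$, and each $L$ applied beforehand gains a factor
$1/a$. The Leibniz rule writes $R^nL^3(\phi\phi')/n!$ as a sum of
products of two such functions, with indices $a+b=n$. We take the
factor with the smaller index, say $b$, in the supremum norm. By the
Sobolev inequality this costs $b^2$. The three operators $L$ gain at
least $b^{-3}$, however they are distributed between the factors. What
remains is $n^{-1/2}$ times the convergent series $\sum b^{-3/2}$.

On the spectral side, $L^3$ multiplies a term with $1\leq\mu_i\leq n$
by about $(\mu_i/n)^6$. So nothing is lost when $\mu_i$ is comparable
to $n$, which is the range in the theorem.

The closest earlier argument is that of \cite{BR1}, which develops
\cite{Sa}. From it we take the plan of applying a non-unitary operator
to the product, using Parseval's identity, and bounding one factor in
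$L^2$ and the other in $L^\infty$. There the operator is an element of
the complexified group, and the Sobolev bound has to be improved by
means of invariant norms and a dyadic decomposition in a model. Here
the unimproved bound is enough.

The formulas for $R$ and $L$ are classical (see
\cite[Chapter 2]{Bu}). Combined with the product rule, they also
underlie the bootstrap approach to triple products
\cite{Bo,KMP,Ad}; in particular, the polynomials $p_n$ below appear in
\cite{Bo}. The step that I have not seen elsewhere is the insertion of
$L^3$, which makes the term-by-term estimate sufficient.

\section{Representation theoretic setting}

\subsection{Raising and lowering operators}\label{ladder}
The quotient $X=\G\backslash G$ is a compact three-dimensional
manifold, and $Y=X/K$ with $K=PO(2)$. We regard functions on $Y$ as
$K$-invariant functions on $X$, and give $X$ the invariant measure that
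projects to $dv$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer
to $L^2(X)$.

The complexified Lie algebra of $G$ acts on $C^\infty(X)$ by
derivations, and the adjoint of an element $\xi$ is $-\bar\xi$. We use
the basis
$$
R=\frac12\begin{pmatrix}1&i\\ i&-1\end{pmatrix},\qquad
L=-\bar R\ ,\qquad
H=\frac12\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
$$
Thus $R^*=L$, $[H,R]=R$, $[H,L]=-L$ and $[L,R]=2H$. The Casimir
operator
$$\Omega=LR-H(H+1)=RL-H(H-1)$$
commutes with $R$, $L$ and $H$. On $K$-invariant functions it equals
$\Delta$.

Let $\nu\geq0$ and $m\in\mathbb Z$. We say that $u\in C^\infty(X)$ has
{\bf type} $(\nu,m)$ if $\Omega u=\nu u$ and $Hu=mu$, and we call $m$
the weight. A Maass form with eigenvalue $\nu$ has type $(\nu,0)$. If
$u$ has type $(\nu,m)$, then $Ru$ and $Lu$ have types $(\nu,m+1)$ and
$(\nu,m-1)$. The two expressions for $\Omega$ give
\begin{equation}\label{step}
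R^*R\,u=\bigl(\nu+m(m+1)\bigr)u\ ,\qquad
L^*L\,u=\bigl(\nu+m(m-1)\bigr)u\ .
\end{equation}
Define
$$p_n(\nu)=\prod_{m=0}^{n-1}\bigl(\nu+m(m+1)\bigr)\ ,\qquad p_0=1\ .$$

\begin{claim}
Let $\psi$ be a Maass form with eigenvalue $\nu$, and let
$D=R^{n+j}L^j$ with $n,j\geq0$. Then
\begin{equation}\label{DD}
D^*D\,\psi=p_j(\nu)^2\,p_n(\nu)\,\psi\ .
\end{equation}
\end{claim}

\begin{proof}
Remove the pairs $R^*R$ and $L^*L$ from the middle of $D^*D\psi$ one at
a time, using \eqref{step}. A step between the weights $m$ and $m+1$,
in either direction, contributes the factor $\nu+m(m+1)$. This factor
is unchanged by $m\mapsto-1-m$. The operator $D$ moves the weight from
$0$ to $-j$, back to $0$, and on to $n$. These three stretches
contribute $p_j(\nu)$, $p_j(\nu)$ and $p_n(\nu)$.
\end{proof}

\subsection{Sobolev inequality}\label{sobolev}
Since $\dim X=3$, the Sobolev embedding $W^{2,2}(X)\subset C(X)$ gives
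a constant $S$ such that
$$\sup_X|u|\leq S\max_P\|Pu\|\qquad\text{for all }u\in C^\infty(X)\ .$$
Here $P$ runs over the products of at most two of the operators
$R,L,H$, including the empty product. The inequality is local, so $S$
can be computed from a lower bound for the injectivity radius of $X$.

Let $u$ have type $(\nu,m)$. By \eqref{step}, each of $R,L,H$
multiplies its norm by at most $\sqrt\nu+|m|+1$. Each also changes its
weight by at most one. Hence
\begin{equation}\label{sup}
\sup_X|u|\leq S\,\bigl(\sqrt\nu+|m|+2\bigr)^2\,\|u\|\ .
\end{equation}

From now on, the constants implied by $\ll$ and $\gg$ depend only on
$S$, $\mu$ and $\mu'$.

\section{Triple products: the exponential factor}

\subsection{Basic identity}
For every $n\geq0$ we have
\begin{equation}\label{parseval}
\|R^{n+3}L^3(\phi\phi')\|^2=\sum_i|c_i|^2\,p_3(\mu_i)^2\,p_n(\mu_i)\ .
\end{equation}
To see this, put $f=\phi\phi'$ and $D=R^{n+3}L^3$. The functions
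$\bar\phi_i$ also form an orthonormal basis of Maass forms, and
$f=\sum c_i\bar\phi_i$ in $L^2(X)$. Since $f$ is smooth,
$$
\|Df\|^2=\la f,D^*Df\ra=\sum_ic_i\la\bar\phi_i,D^*Df\ra
=\sum_ic_i\la D^*D\bar\phi_i,f\ra\ .
$$
Now apply \eqref{DD} and $\la\bar\phi_i,f\ra=\bar c_i$.

\subsection{Growth of the polynomials $p_n$}
The exponential in the definition of $b_i$ enters through the following
bounds. They are read off from Euler's product in Appendix \ref{A}.

\begin{prop}\label{growth}
{\rm (i)} For $\nu\geq0$ and $n\geq0$,
$$p_n(\nu)\leq e^{\pi\sqrt\nu}\,\frac{(n!)^2}{n+1}\ .$$
{\rm (ii)} For $n\geq1$ and $0\leq t\leq\sqrt n$,
$$p_n\bigl(\tfrac14+t^2\bigr)\geq
\frac{e^{\pi t}}{8e}\cdot\frac{(n!)^2}{n}\ .$$
\end{prop}

\section{Triple products: the mean-value bound}

\subsection{Basic inequality}
We now bound the left side of \eqref{parseval}.

\begin{prop}\label{basic}
For all $n\geq1$ we have
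$\ \|R^nL^3(\phi\phi')\|\ll n!/\sqrt n$.
\end{prop}

\begin{proof}
For $a\geq0$ and $0\leq j\leq3$ put
$$
u_{a,j}=\frac{R^aL^j\phi}{a!}\ ,\qquad
u'_{a,j}=\frac{R^aL^j\phi'}{a!}\ .
$$
If $a\geq j$, then \eqref{DD} and Proposition \ref{growth}(i) give
$$
\|u_{a,j}\|=\frac{p_j(\mu)\sqrt{p_{a-j}(\mu)}}{a!}
\ll\frac{(a-j)!}{a!\,\sqrt{a-j+1}}\ .
$$
In the finitely many cases $a<j$, formula \eqref{step} gives
$\|u_{a,j}\|\leq(\mu+6)^j$. This proves the first of the two bounds
\begin{equation}\label{factors}
\|u_{a,j}\|\ll(a+1)^{-1/2-j}\ ,\qquad
\sup_X|u_{a,j}|\ll(a+1)^{3/2-j}\ .
\end{equation}
The second follows from the first by \eqref{sup}, because $u_{a,j}$ has
type $(\mu,a-j)$. The same bounds hold for $u'_{a,j}$.

The operators $R$ and $L$ are derivations, so
$$
\frac{R^nL^3(\phi\phi')}{n!}
=\sum_{j+k=3}\binom3j\sum_{a+b=n}u_{a,j}\,u'_{b,k}\ .
$$
Consider a term with $a\geq b$, so that $a\geq n/2$. Using
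\eqref{factors} and $k=3-j$, we get
\begin{align*}
\|u_{a,j}\,u'_{b,k}\|
&\leq\|u_{a,j}\|\,\sup_X|u'_{b,k}|\\
&\ll(a+1)^{-1/2}\,(b+1)^{-3/2}\left(\frac{b+1}{a+1}\right)^j
\ll n^{-1/2}\,(b+1)^{-3/2}\ .
\end{align*}
Summing over $b$ gives $O(n^{-1/2})$. For the terms with $a<b$,
exchange the roles of $\phi$ and $\phi'$.
\end{proof}

\subsection{Proof of Theorem \ref{THM}}\label{proof}
Let $T>1$ and put $n=\lceil T^2\rceil$, so that $T^2\leq n\leq2T^2$. By
\eqref{parseval} and Proposition \ref{basic},
\begin{equation}\label{mean}
\sum_i|c_i|^2\,p_3(\mu_i)^2\,p_n(\mu_i)
\ll\frac{((n+3)!)^2}{n+3}\ll n^5\,(n!)^2\ .
\end{equation}
All the terms on the left are non-negative.

Suppose that $T\leq|\lm_i|\leq2T$. Since $|\lm_i|>1$ and $\mu_i\geq0$,
the number $\lm_i$ is imaginary. Thus $\mu_i=\frac14+t^2$ with
$t=|\lm_i|/2$, and $n/8\leq t^2\leq n$. In particular
$p_3(\mu_i)\geq(n/8)^3$. Proposition \ref{growth}(ii) now gives
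$$
|c_i|^2\,p_3(\mu_i)^2\,p_n(\mu_i)
\gg|c_i|^2\,n^6\,e^{\pi t}\,\frac{(n!)^2}{n}=b_i\,n^5\,(n!)^2\ .
$$
Comparing with \eqref{mean}, we obtain
$\sum_{T\leq|\lm_i|\leq2T}b_i\ll1$.

If $0<T\leq1$, the sum is at most
$e^\pi\|\phi\phi'\|^2\leq e^\pi S^2(\sqrt\mu+2)^4$, by Bessel's
inequality and \eqref{sup}. \qed

\subsubsection{The constant}\label{constant}
Put $M=1+\mu+\mu'$. Up to absolute factors, the constant in the first
bound of \eqref{factors} is $M^je^{\pi\sqrt\mu/2}$, and the constant in
the second is $SM$ times larger. So one can take
$$A=A_0\,S^2M^8\,e^{\pi(\sqrt\mu+\sqrt{\mu'})}\ ,$$
where $A_0$ is a computable absolute constant. We have not tried to
optimize the dependence on $\mu$ and $\mu'$.

\subsubsection{Lattices with cusps}\label{cusps}
This remark is not needed for Theorem \ref{THM}. Let
$\G\subset PSL_2(\br)$ be a non-uniform lattice and let $\phi,\phi'$ be
cusp forms. For smooth vectors in the cuspidal part of $L^2(X)$, the
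Sobolev inequality of \ref{sobolev} holds, for some $S$, with three
derivatives in place of two \cite[\S4.1]{BR1}.

We therefore use $L^4$ in place of $L^3$. The second exponent in
\eqref{factors} becomes $5/2-j$ and now $j+k=4$, so the same lines give
$\|R^nL^4(\phi\phi')\|\ll n!/\sqrt n$. All derivatives of $\phi\phi'$
are bounded, so it is a smooth vector in $L^2(X)$. The proof of
\eqref{DD}, with $\Omega$ in place of $\nu$, shows that
$D^*D=p_j(\Delta)^2p_n(\Delta)$ on smooth functions on $Y$. Hence
$$\|R^{n+4}L^4(\phi\phi')\|^2=\int p_4(\nu)^2p_n(\nu)\,d\sigma(\nu)\ ,$$
where $\sigma$ is the spectral measure of $\phi\phi'$ for $\Delta$.
Write $\nu=(1-\lm^2)/4$. The argument of \ref{proof}, with $n^7$ in
place of $n^5$, gives
$$\int_{T\leq|\lm|\leq2T}e^{\pi|\lm|/2}\,d\sigma\ll1\ .$$
This bounds the discrete and the continuous spectrum together.

\appendix
\section{Proof of Proposition \ref{growth}}\label{A}

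Let $t\geq0$. Since $\frac14+m(m+1)=(m+\frac12)^2$, we can write
$$p_n\bigl(\tfrac14+t^2\bigr)=(n!)^2\,W_n\,E_n(t)\ ,$$
where
$$
W_n=\prod_{m=0}^{n-1}\left(\frac{m+\frac12}{m+1}\right)^2,\qquad
E_n(t)=\prod_{m=0}^{n-1}\left(1+\frac{t^2}{(m+\frac12)^2}\right).
$$

\subsection{The Wallis product}
The factor of $W_n$ with index $m$ lies between $\frac{m}{m+1}$ and
$\frac{m+1}{m+2}$, and it equals $\frac14$ for $m=0$. Telescoping gives
$$
W_n\leq\frac1{n+1}\quad(n\geq0)\ ,\qquad
W_n\geq\frac1{4n}\quad(n\geq1)\ .
$$

\subsection{The Euler product}
By Euler's formula, $E_n(t)$ increases to $\cosh\pi t$ as
$n\to\infty$. In particular $E_n(t)\leq e^{\pi t}$. Since
$p_n(\nu)\leq p_n(\frac14+\nu)$, taking $t=\sqrt\nu$ proves (i).

For $n\geq1$, the omitted factors satisfy
$$
\frac{\cosh\pi t}{E_n(t)}
\leq\exp\Bigl(\sum_{m\geq n}\frac{t^2}{m(m+1)}\Bigr)=e^{t^2/n}\ .
$$
So $E_n(t)\geq e^{\pi t}/(2e)$ when $t^2\leq n$, which proves (ii).
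\qed

\end{document}
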